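\documentclass[a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm,hyperref}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\Hd}{\mathbb H^D}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cost}{\Phi}
\DeclareMathOperator{\arcosh}{arcosh}

\title{Linear-Size Liftable Coresets and the Complexity of\\ Continuous $k$-Center in Hyperbolic Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how fast continuous $k$-center can be solved in hyperbolic space $\Hd$ of fixed dimension. Park recently showed that coresets for this problem can require $2^{\Omega(k)}$ points when $\eps=\Theta(1/k)$. We show that this obstruction disappears if the centers may be moved after the reduced instance is solved. Every input has a subset of size $O_D(k\eps^{-D})$, the size of the Euclidean grid coreset, such that every solution for the subset lifts to a solution for the input at a loss of $1+\eps$.

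We combine this reduction with a separator theorem to obtain a $(1+\eps)$-approximation in time $O(nk\log(1/\eps))+(k/\eps)^{O(E)}$. Here $E=k^{1-1/D}$ if the optimal radius is at most $1$. For larger radii, $E=k^{1-1/(D-1)}/\sqrt\eps$ when $D\ge3$, and the scheme is quasi-polynomial when $D=2$.

Euclidean $k$-center needs no power of $1/\eps$ in the exponent, but hyperbolic $k$-center does. For $D\ge3$, the Exponential Time Hypothesis forces an exponent of essentially $\min\{k,(k/\sqrt\eps)^{1-1/(D-1)}\}$. It also implies that exact $k$-center in $\mathbb H^3$ has complexity $2^{\Theta(n)}$, although the problem is subexponential in every Euclidean space of fixed dimension.
\end{abstract}

\section{Introduction}

An instance of continuous $k$-center consists of a set $P$ of $n$ points in a metric space and an integer $k$. The task is to find a set $C$ of at most $k$ points of the space that minimizes
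\[
 \cost_P(C)=\max_{p\in P}\min_{c\in C}d(p,c).
\]
We denote the minimum by $\OPT_k(P)$.

In $\R^D$ with $D$ fixed, the problem is well understood. A grid reduces the input to $O(k\eps^{-D})$ points, and a separator algorithm solves any $n$-point instance exactly in time $n^{O(k^{1-1/D})}$. Together they give the $(1+\eps)$-approximation of Agarwal and Procopiuc~\cite{AP}, which takes time $O(n\log k)+(k/\eps)^{O(k^{1-1/D})}$. Blank et al.~\cite{Blank} proved that both exponents are optimal under the Exponential Time Hypothesis (ETH).

Park~\cite{Park} began the corresponding study in hyperbolic space $\Hd$. That paper constructs a subset of size $(k/\eps)^{O(kD)}$ whose optimal solutions are all $(1+\eps)$-approximate for $P$. It also proves that no size bound polynomial in $k$ and $1/\eps$ is possible for this guarantee. It does not address the time needed to solve the reduced instance, and exhaustive search takes $(k/\eps)^{O(k^2)}$ time.

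This leaves the questions that motivate coresets in the first place. Can a hyperbolic instance be reduced to polynomial size in some other way? Is there a subexponential approximation scheme? Is the hyperbolic problem computationally harder than the Euclidean one? We show that all three answers are yes, the last under ETH.

\paragraph{Main results.}
Throughout, $D\ge2$ is fixed, hidden constants depend only on $D$, and $0<\eps\le1/2$. We may assume $k<n$.

\begin{theorem}[Liftable coreset]\label{thm:coreset}
In $O(nk\log(1/\eps))$ time one can compute a subset $Q\subseteq P$ of size $O(k\eps^{-D})$ and a rule $C\mapsto C^\uparrow$ such that
\[
 |C^\uparrow|\le k\qquad\text{and}\qquad \cost_P(C^\uparrow)\le(1+\eps)\cost_Q(C)
\]
for every $C\subseteq\Hd$ with $1\le|C|\le k$. The rule takes $O(k|Q|)$ time and does not access $P\setminus Q$.
\end{theorem}

In particular, $\OPT_k(Q)\le\OPT_k(P)\le(1+\eps)\OPT_k(Q)$, and any $\beta$-approximation for $Q$ lifts to a $(1+\eps)\beta$-approximation for $P$. The next theorem solves the reduced instance.

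\begin{theorem}[Approximation scheme]\label{thm:scheme}
A $(1+\eps)$-approximation for continuous $k$-center in $\Hd$ can be computed deterministically in time $O(nk\log(1/\eps))+(k/\eps)^{O(E)}$, where
\[
 E=\begin{cases}
 k^{1-1/D} &\text{if }\OPT_k(P)\le1,\\
 \min\{k,\ k^{1-1/(D-1)}/\sqrt\eps\} &\text{if }\OPT_k(P)\ge1\text{ and }D\ge3,\\
 \log^2(2k)/\sqrt\eps &\text{if }\OPT_k(P)\ge1\text{ and }D=2.
 \end{cases}
\]
\end{theorem}

The first case is the Euclidean bound. In the second, for fixed $\eps$, the exponent is that of Euclidean space of one dimension less. The third is a quasi-polynomial approximation scheme, whereas in the Euclidean plane even a $1.82$-approximation is NP-hard~\cite{FG}.

The power of $1/\eps$ in the second case has no Euclidean counterpart. Our lower bounds show that such a power is necessary.

\begin{theorem}[Lower bounds]\label{thm:lower}
Assume ETH and fix $D\ge3$. The following hold for continuous $k$-center in $\Hd$, even for inputs with $\OPT_k(P)\ge1$, $n=\Theta(k)$, and rational half-space coordinates of $O(\log n)$ bits.
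\begin{enumerate}
\item No exact algorithm runs in time $2^{o(n)}$. In particular, none runs in time $n^{o(k/\log k)}$.
\item For some constant $\eps_0>0$, no $(1+\eps_0)$-approximation runs in time $2^{o(k^{1-1/(D-1)})}$.
\item Let $0<\tau\le2/(D-2)$ and $\eps=k^{-\tau}$, and define $\mu$ by $k^\mu=(k/\sqrt\eps)^{1-1/(D-1)}$. For every $\delta>0$, no $(1+\eps)$-approximation runs in time $2^{O(k^{\mu-\delta})}$.
\end{enumerate}
\end{theorem}

The first bound is tight, since $2^nn^{O(1)}$ time suffices (Remark~\ref{rem:exact}). The second matches Theorem~\ref{thm:scheme} up to a factor $\log k$ in the exponent. The third does not quite match: the powers of $1/\eps$ in the upper and lower bounds are $\frac12$ and $\frac12-\frac1{2(D-1)}$. Comparing exponents gives the following ranges.

\begin{corollary}
Assume ETH, fix $D\ge3$, and let $\eps=k^{-\tau}$. The Euclidean running time $k^{O(k^{1-1/D})}n^{O(1)}$ is attainable in $\Hd$ if $\tau\le\frac2{D(D-1)}$, and is not if $\tau>\frac2{D(D-2)}$. Time $2^{k^{1-\Omega(1)}}n^{O(1)}$ is attainable if $\tau<\frac2{D-1}$, and is not if $\tau\ge\frac2{D-2}$.
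\end{corollary}

\subparagraph{Our approach.}
In the upper half-space model, we raise each center until it is about to lose one of its points. A raised center lies within constant distance of one of $k$ vertical lines, and these lines can be computed in advance. The coreset therefore only has to preserve distances to points near these lines. A grid in logarithmic polar coordinates does this.

For the approximation scheme, we split the centers evenly by a hyperplane $\Pi$. At large radii, almost all of the balls may cross $\Pi$, so we cannot guess the crossing balls as one does in $\R^D$. We guess a subset of centers that approximates the nearest-center distance on $\Pi$. The triangle inequality extends this approximation to every point served from the other side. For a random $\Pi$, most centers project into few unit balls of $\Pi$, and each such ball needs only $O(\eps^{-(D-1)/2})$ representatives.

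For the lower bounds, we use that large balls resemble horoballs, whose intersections are governed by a multiplicatively weighted Voronoi diagram in $\R^{D-1}$. Its cells can be disconnected, which lets wires cross. An additive accuracy of order $M^{-2}$ distinguishes wires at unit spacing from distance $M$. Hence each wire needs only one center per $M$ units of length, and whole bundles of wires can cross with a constant number of centers per wire.

\subparagraph{Relation to previous work.}
Theorem~\ref{thm:coreset} is consistent with the lower bounds of~\cite{Park}, because it does not require $C$ itself to be good for $P$. Allowing a lifting step is the convention of lossy kernelization~\cite{LPRS}. At bounded radius we use Park's grid. Our lowest-first sweep follows the greedy method of Chepoi and Estellon~\cite{CE}, which approximates $k$-center in Gromov-hyperbolic spaces up to an additive constant. Grids that grow geometrically around anchors are standard for Euclidean coresets~\cite{HM}.

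Cutting $\Hd$ by a random hyperplane through a centerpoint is due to Kisfaludi-Bak~\cite{KB}, who found the drop from $D$ to $D-1$ for intersection graphs of balls of constant radius. Bl\"asius et al.~\cite{Blasius} treat independent sets of disks of arbitrary common radius in $\mathbb H^2$. Our separator applies in every dimension and does not deteriorate as the radius grows. In those works, and for hyperbolic TSP~\cite{TSP}, the running times are comparable to the Euclidean ones or better. Theorem~\ref{thm:lower} shows the opposite behavior for $k$-center.

The disconnected cells of weighted Voronoi diagrams are classical~\cite{AE}. Subexponential algorithms in fixed dimension have been excluded for some other covering problems, including clique cover of unit ball graphs in $\R^5$~\cite{KPS} and domination among fat objects of different sizes~\cite{dBK}. The preprint~\cite{Sha} announces an $n^{O(k^{1-1/D})}$ algorithm for piercing fat objects of arbitrary sizes with $k$ points. Hyperbolic balls are Euclidean balls in the half-space model, so Theorem~\ref{thm:lower} shows that such a bound would contradict ETH already for balls in $\R^3$.

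\section{Preliminaries}

\subsection{Hyperbolic geometry}
We write $d$ for hyperbolic distance, $B(x,r)$ for a closed hyperbolic ball, and $\|\cdot\|$ for the Euclidean norm. In the half-space model $\R^{D-1}\times(0,\infty)$, a point is $p=(z_p,h_p)$, and $h_p$ is its \emph{height}. For $c=(x,y)$,
\begin{equation}\label{eq:dist}
 \cosh d(p,c)=\frac{\|z_p-x\|^2+h_p^2+y^2}{2h_py}.
\end{equation}
Thus $B(p,t)$ is the Euclidean ball with center $(z_p,h_p\cosh t)$ and radius $h_p\sinh t$. Since $\tanh\ge3/4$ on $[1,\infty)$,
\begin{equation}\label{eq:cosh}
 \cosh(t+\alpha)\ge e^{3\alpha/4}\cosh t\qquad(t\ge1,\ \alpha\ge0).
\end{equation}

Let $\Pi$ be a hyperplane, and let $c'$ be the point of $\Pi$ nearest to $c$, called its \emph{foot}. Suppose that $\Pi$ has unit normal $\nu$ at $o\in\Pi$, and that $c$ lies in the unit direction $\zeta$ from $o$. The right-triangle identities give
\begin{align}
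 \cosh d(v,c)&=\cosh d(c,\Pi)\cosh d(v,c')\qquad(v\in\Pi),\label{eq:pyth}\\
 \sinh d(c,\Pi)&=|\zeta\cdot\nu|\,\sinh d(o,c).\label{eq:sine}
\end{align}

Hyperplanes are flat in the Klein model. Hence the partitions of a finite set by hyperplanes can be listed in polynomial time. Also, every set of $m$ points has a \emph{centerpoint}, such that each hyperplane through it has at most $Dm/(D+1)$ of the points strictly on either side.

The center of the smallest ball enclosing a finite set is determined by at most $D+1$ of its points, by Helly's theorem and uniqueness of the center (see~\cite{Park}). For a finite set $Q$, let $F(Q)$ be the set of these centers over all nonempty subsets of $Q$. It has size $O(|Q|^{D+1})$ and is found by solving linear systems in the hyperboloid model. Any cover of a subset of $Q$ by balls of radius $r$ can be recentered in $F(Q)$.

Our algorithms use the real-RAM model of~\cite{Park}, with floors and elementary functions.

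\subsection{Three known tools}
\begin{lemma}[Farthest-first traversal~\cite{Gon}]\label{lem:gon}
In $O(nk)$ time one can find a number $R$, a set $C_0\subseteq P$ of $k$ points with $\cost_P(C_0)=R$, and a set $Y_0\subseteq P$ of $k+1$ points that contains $C_0$ and has pairwise distances at least $R$. In particular, $R/2\le\OPT_k(P)\le R$.
\end{lemma}

\begin{lemma}[Bounded-scale grid~{\cite[Section~3]{Park}}]\label{lem:grid}
If $R\le2$, keeping one input point per occupied cell of local grids around $C_0$ gives a set of $O(k\eps^{-D})$ points that is within distance $\eps R/4$ of every point of $P$.
\end{lemma}

\begin{lemma}[Directional kernels~\cite{AHV,Chan}]\label{lem:kernel}
Let $V\subseteq\R^D$ be a finite set of vectors of norm $O(1)$, and let $0<\eta<1$. There is $V'\subseteq V$ of size $O(\eta^{-(D-1)/2})$ such that $\min_{V'}\phi\le\min_V\phi+\eta\|\phi\|$ for every linear functional $\phi$.
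\end{lemma}

\section{Liftable Coresets: Vertical Lines and Logarithmic Grids}\label{sec:coreset}

We prove Theorem~\ref{thm:coreset}. We always put $Y_0$ into $Q$, so $\cost_Q(C)\ge R/2$ whenever $|C|\le k$. It therefore suffices to obtain
\begin{equation}\label{eq:goal}
 \cost_P(C^\uparrow)\le\cost_Q(C)+\eps R/2.
\end{equation}
If $R\le2$, use Lemma~\ref{lem:grid} and set $C^\uparrow=C$. From now on assume $R>2$, and put $\alpha:=\eps R/90$.

\subsection{Lowest-first anchors}
The \emph{sweep at radius $t$} repeatedly selects a remaining input point of least height and deletes all points within distance $2t$ of it. It \emph{succeeds} if nothing remains after at most $k$ selections. Otherwise it stops after selecting $k+1$ points. These have pairwise distances greater than $2t$, so $t<\OPT_k(P)$. A sweep takes $O(nk)$ time, and the sweep at $R$ succeeds.

If the sweep at $R/2$ succeeds, put $t_0:=R/2$ and $Y:=Y_0$. Otherwise, bisect $[R/2,R]$, keeping a failing left endpoint and a successful right endpoint, until the interval has length at most $\alpha$. This does not require success to be monotone in $t$. Let $t_0$ be the right endpoint, and let $Y$ be the $k+1$ points selected at the left endpoint. We put $Y$ into $Q$. In both cases,
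\begin{equation}\label{eq:t0}
 \cost_Q(C)\ge t_0-\alpha\qquad\text{whenever }|C|\le k.
\end{equation}

The at most $k$ points selected at radius $t_0$ are the \emph{anchors}. If the anchor $a$ deletes $q$, then $d(q,a)\le2t_0$ and $h_a\le h_q$. By~\eqref{eq:dist},
\begin{equation}\label{eq:anchor}
 \|z_q-z_a\|^2\le2h_qh_a(\cosh2t_0-1)\le h_q^2e^{2t_0}.
\end{equation}

\subsection{Raising the centers}
Given $C$, put $t:=\max\{\cost_Q(C),t_0\}$. If $t>R$, set $C^\uparrow:=C_0$, which satisfies~\eqref{eq:goal}. Otherwise, assign each point of $Q$ to a nearest center and discard the unused centers. Move each center vertically to the greatest height at which all its assigned points are still within distance $t$. The resulting set is $C^\uparrow$.

\begin{lemma}\label{lem:raised}
For every raised center $c=(x,y)$ there is an anchor $a$ with $d(c,a)\le3R$ and $\|x-z_a\|\le3y$.
\end{lemma}

\begin{proof}
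For some assigned point $q$, the center $c$ is the upper endpoint of a vertical chord of $B(q,t)$. Hence $y\ge h_q\cosh t$ and $\|x-z_q\|\le h_q\sinh t\le y$. Let $a$ be the anchor that deleted $q$. By~\eqref{eq:anchor}, $\|z_q-z_a\|\le h_qe^t\le2y$. Finally, $d(c,a)\le t+2t_0\le3R$.
\end{proof}

\subsection{The large-scale coreset}
For $p\in P$, let $a(p)$ minimize $\|z_p-z_a\|$ among the anchors $a$ with $d(p,a)\le4R$. Put
\[
 \sigma_p:=\|z_p-z_{a(p)}\|+h_p,
\]
and write $z_p-z_{a(p)}=(\sigma_p-h_p)\omega_p$ with $\omega_p$ a unit vector in $\R^{D-1}$. The \emph{key} of $p$ consists of $a(p)$, the integers $\lfloor\alpha^{-1}\ln h_p\rfloor$ and $\lfloor\alpha^{-1}\ln\sigma_p\rfloor$, and the cell containing $\omega_p$ in a fixed grid with cells of diameter $\alpha$. Let $Q$ consist of $Y_0\cup Y$ and one input point for each key that occurs.

\begin{proof}[Proof of Theorem~\ref{thm:coreset}]
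If $a(p)=a$, then $|\ln h_p-\ln h_a|\le4R$ and $h_p\le\sigma_p\le h_p(1+\sinh4R)\le h_pe^{4R}$. So each of the two integers takes $O(R/\alpha)=O(1/\eps)$ values per anchor. The unit sphere of $\R^{D-1}$ meets $O((1+1/\alpha)^{D-2})$ grid cells. Since $R>2$,
\[
 |Q|=O\Bigl(k\eps^{-2}\bigl(1+\tfrac1{\eps R}\bigr)^{D-2}\Bigr)=O(k\eps^{-D}).
\]

Fix $C$ with $t\le R$, and fix $p\in P$. Let $q\in Q$ have the same key as $p$, and let $c=(x,y)$ be the raised center to which $q$ is assigned. Put
\[
 \Gamma(q):=\sqrt{\|z_q-x\|^2+h_q^2+y^2},
\]
and define $\Gamma(p)$ in the same way. The anchor $a$ of Lemma~\ref{lem:raised} is within distance $4R$ of $q$, so it is a candidate for $a(q)$. Therefore
\[
 \sigma_q\le\|z_q-z_a\|+h_q\le\|z_q-x\|+3y+h_q\le4\Gamma(q).
\]
Since the keys agree, each of $|h_p-h_q|$, $|\sigma_p-\sigma_q|$ and $\sigma_q\|\omega_p-\omega_q\|$ is at most $(e^\alpha-1)\sigma_q$. Their sum bounds $\|z_p-z_q\|$. Thus
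\[
 \Gamma(p)\le\Gamma(q)+4(e^\alpha-1)\sigma_q\le\bigl(1+16(e^\alpha-1)\bigr)\Gamma(q)\le e^{16\alpha}\Gamma(q).
\]
By~\eqref{eq:dist},
\[
 \cosh d(p,c)=\frac{\Gamma(p)^2}{2h_py}\le e^{33\alpha}\cosh d(q,c)\le e^{33\alpha}\cosh t.
\]
As $t\ge1$, equations~\eqref{eq:cosh} and~\eqref{eq:t0} give $d(p,c)\le t+44\alpha\le\cost_Q(C)+45\alpha$. This is~\eqref{eq:goal}.

There are $O(\log(1/\eps))$ sweeps. Computing a key takes $O(k)$ time. Looking up a key, or a cell of Lemma~\ref{lem:grid}, in a search tree takes $O(\log(k/\eps))$ time. The lifting time is dominated by the assignment step.
\end{proof}

\section{Separators: Random Hyperplanes and Directional Kernels}\label{sec:sep}

A \emph{minimum $r$-cover} of a finite set is a set of centers of least cardinality, anywhere in $\Hd$, whose balls of radius $r$ cover it.

\subsection{Two local estimates}
\begin{lemma}\label{lem:sparse}
A minimum $r$-cover has $O(1)$ centers in every ball of radius $\rho:=\min\{r,1\}$.
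\end{lemma}

\begin{proof}
The centers in $B(x,\rho)$ cover only points of $B(x,r+\rho)$. Every such point is within distance $r-\rho$ of $B(x,2\rho)$. We could therefore replace these centers by the centers of $O(1)$ balls of radius $\rho$ that cover $B(x,2\rho)$.
\end{proof}

\begin{lemma}\label{lem:fiber}
Let $\Pi$ be a hyperplane. Let $X$ be a finite nonempty set of points at distance at least $1$ from $\Pi$, whose feet lie in one unit ball of $\Pi$. There is $X'\subseteq X$ of size $O(\eps^{-(D-1)/2})$ such that $d(v,X')\le d(v,X)+\eps$ for every $v\in\Pi$.
\end{lemma}

\begin{proof}
Realize $\Pi$ as the hyperboloid in $\R^D$, with $\cosh d(v,v')=\langle v,v'\rangle:=v_0v'_0-\sum_{i\ge1}v_iv'_i$, and with the unit ball centered at $(1,0,\ldots,0)$. Every foot $c'$ then satisfies
\[
 e^{-1}v_0\le\langle v,c'\rangle\le ev_0\qquad(v\in\Pi).
\]
Let $\kappa:=\min_{c\in X}\cosh d(c,\Pi)$, and define $\hat c:=\kappa^{-1}\cosh d(c,\Pi)\,c'\in\R^D$. The functional $\phi_v:=\langle v,\cdot\rangle/v_0$ has Euclidean norm at most $\sqrt2$. By~\eqref{eq:pyth},
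\[
 \cosh d(v,c)=\kappa v_0\,\phi_v(\hat c),\qquad\phi_v(\hat c)\ge e^{-1}.
\]
A point with $\cosh d(c,\Pi)>e^2\kappa$ is never nearest to $v$, so we discard it. The remaining vectors $\hat c$ have norm $O(1)$. Apply Lemma~\ref{lem:kernel} to them with $\eta=\eps/6$. The selected points satisfy
\[
 \cosh d(v,X')\le(1+\sqrt2e\eps/6)\cosh d(v,X)\le e^{3\eps/4}\cosh d(v,X).
\]
Since $d(v,X)\ge1$, the claim follows from~\eqref{eq:cosh}.
\end{proof}

\subsection{The separator theorem}
\begin{theorem}\label{thm:sep}
Let $C$ be a minimum $r$-cover of some finite set, and let $m:=|C|\ge1$. There are a hyperplane $\Pi$, with at most $Dm/(D+1)$ centers strictly on either side, and a set $G\subseteq C$ with the following property. If $c\in C$, $d(p,c)\le r$, and the segment $pc$ meets $\Pi$, then $d(p,G)\le r+\alpha$. One may take either of the following.
\begin{enumerate}
\item[(a)] If $r\le2$, then $\alpha=0$ and $|G|=O(m^{1-1/D})$.
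\item[(b)] If $r\ge1/2$, then $\alpha=\eps$, with $|G|=O(m^{1-1/(D-1)}/\sqrt\eps)$ for $D\ge3$ and $|G|=O(\log(2m)/\sqrt\eps)$ for $D=2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $o$ be a centerpoint of $C$, and let $\Pi$ pass through $o$ with a uniformly random unit normal $\nu$. If $o\in C$, put it into $G$. For any other center $c$, in direction $\zeta$ from $o$, let $\theta_c:=|\zeta\cdot\nu|$. Then $\Pr[\theta_c\le\theta]=O(\theta)$ for every $\theta>0$.

(a) Let $G$ contain all centers within distance $r$ of $\Pi$. The required property is immediate. By~\eqref{eq:sine}, a center at distance $s$ from $o$ belongs to $G$ with probability $O(\sinh r/\sinh s)$. A ball of radius $s$ has volume $O(\sinh^Ds)$. By Lemma~\ref{lem:sparse} and volume comparison, $B(o,s)$ contains $O((\sinh s/\sinh r)^D)$ centers for $s\ge r$. Hence the $j$th nearest center to $o$ belongs to $G$ with probability $O(j^{-1/D})$. Summing over $j$ gives $\mathbb E|G|=O(m^{1-1/D})$.

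(b) Fix $\theta\in(0,1]$, and put into $G$ all centers with $\theta_c\le\theta$. Their expected number is $O(m\theta)$. For any other center,~\eqref{eq:sine} gives $\cosh d(c,\Pi)\ge\theta\cosh d(o,c)$. By~\eqref{eq:pyth}, its foot satisfies
\[
 \cosh d(o,c')\le1/\theta,
\]
however far $c$ is from $o$. These feet thus lie in a ball of radius $\ln(2/\theta)$ in $\Pi\cong\mathbb H^{D-1}$. Cover that ball by $K$ unit balls, where $K=O(\theta^{-(D-2)})$ for $D\ge3$ and $K=O(\log(2/\theta))$ for $D=2$. Group the centers by a unit ball containing their foot.

Each group has $O(1)$ centers within distance $1$ of $\Pi$, by Lemma~\ref{lem:sparse}. Put them into $G$. Apply Lemma~\ref{lem:fiber} to the rest of the group, and put the selected centers into $G$. Now $d(v,G)\le d(v,C)+\eps$ for all $v\in\Pi$. If the segment $pc$ meets $\Pi$ at $v$, then
\[
 d(p,G)\le d(p,v)+d(v,c)+\eps=d(p,c)+\eps.
\]
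Moreover, $\mathbb E|G|=O(m\theta+K\eps^{-(D-1)/2})$. For $D=2$, take $\theta=1/m$. For $D\ge3$, take $\theta=m^{-1/(D-1)}/\sqrt\eps$. If this value exceeds $1$, then $G=C$ already satisfies the bound.
\end{proof}

\section{Combining the Coreset and the Separator}

Fix $r$ and an applicable case of Theorem~\ref{thm:sep}. Let $b(m)$ be the minimum of $m$ and the corresponding bound on $|G|$. Algorithm~\ref{alg} searches over all possible separators.

\begin{algorithm}[ht]
\caption{$\textsc{Cover}(X,m)$, for $X\subseteq Q$}\label{alg}
\begin{algorithmic}[1]
\If{$X=\varnothing$} \Return $\varnothing$ \EndIf
\If{$m=0$} \Return failure \EndIf
\ForAll{$G\subseteq F(Q)$ with $|G|\le b(m)$}
 \ForAll{partitions $(X_1,X_2)$ of $\{p\in X:d(p,G)>r+\alpha\}$ by a hyperplane}
  \ForAll{integers $0\le m_1,m_2\le Dm/(D+1)$ with $m_1+m_2+|G|\le m$}
   \State $C_1\gets\textsc{Cover}(X_1,m_1)$, \ $C_2\gets\textsc{Cover}(X_2,m_2)$
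   \If{neither call fails} \Return $G\cup C_1\cup C_2$ \EndIf
  \EndFor
 \EndFor
\EndFor
\State \Return failure
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:scheme}]
Any returned set has at most $m$ centers and covers $X$ at radius $r+\alpha$. We show by induction on $m$ that the call succeeds if $X$ can be covered by $m$ balls of radius $r$. Take a minimum $r$-cover $C\subseteq F(Q)$ of $X$, and apply Theorem~\ref{thm:sep}. A point farther than $r+\alpha$ from $G$ is covered by a center of $C\setminus G$ strictly on its own side of $\Pi$. So, for the right choices, both recursive instances can be covered at the original radius $r$. In particular, the error $\alpha$ does not accumulate.

A call makes $|Q|^{O(b(m))}$ choices, and $m$ decreases geometrically along the recursion. The running time of $\textsc{Cover}(Q,k)$ is therefore $|Q|^{O(E)}$, where $E$ is the expression in Theorem~\ref{thm:scheme} for the chosen case.

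Compute $Q$ by Theorem~\ref{thm:coreset}. Run the algorithm for $O(1/\eps)$ radii in $[R/2,R]$, including both endpoints, at spacing at most $\eps R$. Use case~(a) if $R<1$ and case~(b) if $R>2$. Otherwise both cases apply, and we use the one with smaller $E$. By Lemma~\ref{lem:gon}, this choice gives the claimed running time. Since $\alpha\le\eps R$ and $\OPT_k(Q)\le\OPT_k(P)$, the best returned set has
\[
 \cost_Q(C)\le\OPT_k(P)+2\eps R\le(1+4\eps)\OPT_k(P).
\]
Return $C^\uparrow$, and divide $\eps$ by a constant at the outset.
\end{proof}

\begin{remark}[Exact algorithms]\label{rem:exact}
There are polynomially many candidate centers $F(P)$ and candidate radii. Dynamic programming over subsets of $P$ therefore solves the problem in time $2^nn^{O(1)}$.

For $D=2$ one can do better. Marx and Pilipczuk~\cite{MP} decide in time $|V|^{O(\sqrt k)}$ whether $k$ balls from a given polynomial-size family cover a given vertex set of an edge-weighted planar graph on $V$. As in~\cite{Park}, the arrangement of all geodesic segments on $P\cup F(P)$ is a planar graph that preserves their distances. This gives time $n^{O(\sqrt k)}$ in $\mathbb H^2$, so the first part of Theorem~\ref{thm:lower} needs $D\ge3$.
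\end{remark}

\section{Lower Bounds}\label{sec:lower}

We reduce from satisfiability of formulas with at most three literals per clause, in which every variable occurs twice positively and once negatively. Let $N$ be the total number of variables and clauses. Under ETH this problem has no $2^{o(N)}$ algorithm. This follows from sparsification~\cite{IPZ}, the replacement of each variable by a cycle of implications~\cite{Tov}, and negating variables where needed.

Fix $D\ge3$. Write points of the boundary $\R^{D-1}$ as $(t;u)$, with $t\in\R$ and $u\in\R^{D-2}$. Let $e_1$ be the first unit vector of $\R^{D-2}$. A \emph{site} is a point $s\in\R^{D-1}$ with a weight $w\ge1$, and its \emph{power} at $z$ is $w\|z-s\|^2$.

\subsection{Routing the literals}
Give the variables distinct \emph{bases} in $(1+8\Z)^{D-2}$, and do the same for the clauses. Each literal occurrence is a \emph{token}. For a variable with base $g$, the positive tokens start at $g$ and $g+2e_1$, and the negative token starts at $g+4e_1$. The tokens of a clause with base $g$ must end at distinct points among $g,g+2e_1,g+4e_1$.

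Fix integers $M\ge100$ and $W\ge4$. A \emph{stage} moves some tokens to distinct points of $\Z^{D-2}$ that were unoccupied before the stage. Each move $u\to\bar u$ has an integer \emph{depth} $t$ with $\|u-\bar u\|\le t\le2M$. Its \emph{relay} is the site
\[
 \Bigl(t;\frac{u+\bar u}2\Bigr)\qquad\text{with weight}\qquad\frac{4t^2}{\|u-\bar u\|^2}.
\]
This weight is at least $4$, and we require it to be at most $W$. The relay has power exactly $t^2$ at $(t;u)$ and at $(t;\bar u)$. The stage is \emph{clean} if its relays are at mutual distance at least $1$ and, for every move, all other relays have power at least $t^2+1$ at these two points.

The next lemma is proved in Appendix~\ref{app:routing}.

\begin{lemma}\label{lem:routing}
In polynomial time one can choose the bases and route all tokens by clean stages, with polynomially bounded coordinates, in either of the following ways.
\begin{enumerate}
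\item[(i)] There is one stage, and $M,W\le N^{O(1)}$.
\item[(ii)] For a given power of two $M$ with $128\le M\le N^{1/(D-2)}$, there are $\Theta(N^{1/(D-2)}M^{-1}\log M)$ stages, and $W=4$.
\end{enumerate}
\end{lemma}

\subsection{From a routing to a $k$-center instance}
\begin{theorem}\label{thm:reduction}
Given a routing by $J\ge1$ clean stages, put $\Lambda:=2\cdot10^8W^2M^2$. In polynomial time one can construct $P\subseteq\Hd$ and $k$, with $|P|=\Theta(k)$ and $k=\Theta(NJ)$, such that
\begin{align*}
 \cosh\OPT_k(P)&\le\Lambda+1&&\text{if the formula is satisfiable},\\
 \cosh\OPT_k(P)&>\Lambda+2&&\text{otherwise}.
\end{align*}
\end{theorem}

\begin{proof}
A \emph{target} is a point $z\in\R^{D-1}$ with a \emph{level} $\ell>0$. A center $c=(x,y)$ \emph{hits it with slack $\gamma$} if
\[
 \|x-z\|^2+y^2\le2(1+\gamma)\ell y.
\]
We construct sites and targets, and let $k$ be the number of sites. Each site $s$ of weight $w$ has a target at $s$ of level $1/(4w)$, called its \emph{pin}. The other targets are \emph{links}, and each is \emph{incident} to at most three sites.

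\subparagraph{Construction.}
Layer $i$ is the hyperplane $t=10Mi$, for $0\le i\le J+2$. All sites on layers have weight $1$. On each layer $i\ge1$, place a site at the current position of every token. The stages take place on layers $2,\ldots,J+1$. There are four gadgets.
\begin{itemize}
\item \emph{Move.} For a move $u\to\bar u$ of depth $t$ on layer $i$, add the site $(10Mi;\bar u)$, and add the relay translated by $(10Mi;0)$. Add links of level $t^2$ at $(10Mi+t;u)$ and $(10Mi+t;\bar u)$. They are incident to the relay and to $(10Mi;u)$ and $(10Mi;\bar u)$, respectively.
\item \emph{Transfer.} If a token leaves layer $i$ at position $u$, where $1\le i\le J+1$, add a link of level $25M^2$ at $(10Mi+5M;u)$. It is incident to the sites at $u$ on layers $i$ and $i+1$.
\item \emph{Variable.} For a variable with base $g$, add the \emph{variable site} $(0;g+e_1)$ and an auxiliary site $(0;g+4e_1)$. Join them by a \emph{negative link} of level $9/4$ at their midpoint. Join the auxiliary site to $(10M;g+4e_1)$ by a transfer link. Join the variable site to each of $(10M;g)$ and $(10M;g+2e_1)$ by a \emph{positive link} at the midpoint, of level $25M^2+\frac14+M^{-2}$.
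\item \emph{Clause.} For a clause with base $g$, add a link of level $10^6M^2+4$ at $(10M(J+2)+1000M;\,g+2e_1)$. It is incident to the sites of its tokens on the last layer.
\end{itemize}
Each token thus gives a \emph{wire}, an alternating path of links and sites from its variable site to its clause link. There are $\Theta(NJ)$ sites and targets.

For a site $s$ and a point $z\ne s$, write $z^*:=(z-s)/\|z-s\|^2$. For a target $(z,\ell)$, put $\lambda:=\ell/(w\|z-s\|^2)$, the ratio of its level to the power of $s$. The construction has three properties.
\begin{enumerate}
\item[(P1)] Sites are at mutual distance at least $1$. A link has level $\ell\le2\cdot10^6M^2$, and every site not incident to it has power at least $\ell+1$ there.
\item[(P2)] For an incident site and link, $0\le w^2(\lambda-1)\le4\cdot10^{-6}M^{-2}$.
\item[(P3)] Two links $z_1,z_2$ incident to the same site satisfy $\|z_1^*-z_2^*\|\ge1/(5M)$, unless they are the two positive links of a variable.
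\end{enumerate}

The first two claims of (P1) are immediate, and we check the powers for each gadget. At a move link, any other site of the same layer has power at least $t^2+1$. So does any other relay of the stage, by cleanness. All remaining sites are at distance at least $8M$. At a transfer link, other layer sites have power at least $25M^2+1$, and relays have power at least $4(3M)^2$. This last estimate is what lets a wire cross the moves of other wires. At positive, negative and clause links, nonincident sites have power at least $25M^2+9/4$, $36$ and $10^6M^2+36$, respectively.

For (P2), we have $\lambda=1$ except at positive links and clause links. There $w=1$, and $\lambda-1$ is at most $M^{-4}/25$ and $4\cdot10^{-6}M^{-2}$, respectively. Recall that $M\ge100$.

For (P3), the links of a relay lie on opposite sides of it, at distance at most $M$. On layer $0$, a negative link has $\|z^*\|=2/3$, and the other links have $\|z^*\|\le1/(5M)$. At the destination of a move, the difference is $1/t-1/(5M)\ge3/(10M)$. Every other site has one link on each side of its layer, and one of them is a transfer link, with $z^*=(\pm1/(5M);0)$.

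\subparagraph{Inversion at a site.}
Regard $s$ and $z$ as points of height $0$, and let $c^*=(x^*,y^*):=(c-s)/\|c-s\|^2$. Inversion satisfies $\|c^*-z^*\|=\|c-z\|/(\|c-s\|\,\|z-s\|)$. Hence $c$ hits the pin of $s$ and the target $(z,\ell)$, both with slack $\gamma$, exactly when
\begin{equation}\label{eq:inv}
 y^*\ge\frac{2w}{1+\gamma}\qquad\text{and}\qquad\|x^*-z^*\|^2+(y^*)^2\le2w(1+\gamma)\lambda y^*.
\end{equation}
The second inequality gives $y^*\le2w(1+\gamma)\lambda$. Using both bounds on $y^*$, we obtain
\begin{equation}\label{eq:conseq}
 (1+\gamma)^2\lambda\ge1,\qquad\|x^*-z^*\|^2\le4w^2\lambda\bigl((1+\gamma)^2\lambda-1\bigr).
\end{equation}

\subparagraph{Soundness.}
Put $\gamma:=2/\Lambda=10^{-8}(WM)^{-2}$, and suppose that $k$ centers hit all targets with slack $\gamma$. The pin of another site has $\lambda\le1/4$, so by~\eqref{eq:conseq} no center hits two pins. Thus centers and sites correspond bijectively.

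A nonincident link has $\lambda\le\ell/(\ell+1)$ and $3\gamma\ell<1$, by (P1). So each center hits only links incident to its site. For any link that it hits, (P2) and~\eqref{eq:conseq} give
\[
 \|x^*-z^*\|^2\le9w^2(\gamma+\lambda-1)<(100M)^{-2}.
\]
By (P3), a center hits at most one link, except that it may hit both positive links of its variable.

Set a variable to true exactly when its center hits a positive link. Each clause link is hit from the last site of one of its wires. The preceding link on that wire must then be hit from the preceding site, and so on back to the variable site. The literal of this wire is therefore true, and the formula is satisfied.

\subparagraph{Completeness.}
Fix a satisfying assignment. Let each variable site choose a positive link if the variable is true, and its negative link otherwise. Let each other site choose the next link on its wire if the literal is true, and the previous link otherwise. For a site that chooses $z$, take the center with $c^*=(z^*,2w)$. By~\eqref{eq:inv} and (P2), it hits the pin and the chosen link with slack $0$.

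The center of a true variable also hits the other positive link. Indeed, with $\xi:=25M^2+1/4$,
\[
 \|z_1^*-z_2^*\|^2=\xi^{-2}\le4M^{-2}/\xi=4(\lambda-1),
\]
which is~\eqref{eq:inv} for $w=1$ and $y^*=2$. So all targets are hit with slack $0$. Incident links have $\|z^*\|\le2$, and hence each center has height $y=2w/(\|z^*\|^2+4w^2)\ge1/(4W)$.

\subparagraph{The point set.}
For each target $(z,\ell)$, put $p=(z,\ell/\Lambda)$ into $P$. By~\eqref{eq:dist},
\[
 \cosh d(p,c)=\Lambda\,\frac{\|x-z\|^2+y^2}{2\ell y}+\frac{\ell}{2\Lambda y}.
\]
If $\cosh d(p,c)\le\Lambda+2$, then $c$ hits the target with slack $2/\Lambda$, and soundness applies. For the centers constructed in the completeness argument, the first term is at most $\Lambda$ and the second is at most $2W\ell/\Lambda\le1$.
\end{proof}

\subsection{Choosing the parameters}
\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The instances have rational coordinates of $O(\log n)$ bits. The ratio of $\arcosh(\Lambda+2)$ to $\arcosh(\Lambda+1)$ is $1+\Omega(1/(\Lambda\log\Lambda))$, and any approximation better than this ratio decides the formula.

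Also $\OPT_k(P)\ge1$. A center within distance $1$ of two input points would hit both targets with $1+\gamma=(\cosh1)/\Lambda$. If one of them is a pin, this contradicts the first inequality of~\eqref{eq:conseq}, which holds for all $\gamma>-1$, because $\lambda\le2$. So at radius $1$ the pins use up all $k$ centers and no link is covered.

For the first statement, use Lemma~\ref{lem:routing}(i). Then $n$ and $k$ are both $\Theta(N)$.

For the other statements, use Lemma~\ref{lem:routing}(ii). Then
\[
 k=\Theta\bigl(N^{(D-1)/(D-2)}M^{-1}\log M\bigr),
\]
and the relative gap is $\Omega(1/(M^2\log M))$. Taking $M=128$ proves the second statement.

For the third, note that $\frac{D-1}{D-2}=\frac{1+\tau/2}\mu$, and that $\frac\tau{2\mu}\le\frac1{D-2}$ because $\tau\le\frac2{D-2}$. Choose a small constant $\eta>0$ and a power of two $M=\Theta(N^{\tau/(2\mu)-\eta})$. Then $k=N^{1/\mu+\eta+o(1)}$. The relative gap is at least $N^{-\tau/\mu+2\eta-o(1)}$, which exceeds $k^{-\tau}$ for large $N$. If $\eta$ is small enough in terms of $\delta$, then $k^{\mu-\delta}=o(N)$, and the assumed algorithm contradicts ETH.
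\end{proof}

\section{Conclusion}
Continuous $k$-center in $\Hd$ reduces to $O(k\eps^{-D})$ input points once centers may be lifted, and it has a subexponential approximation scheme. Under ETH and for $D\ge3$, the effect of negative curvature depends on the accuracy. At fixed accuracy and radius at least $1$, it lowers the effective dimension by one. At high accuracy, it removes the benefit of fixed dimension altogether.

Our bounds on the exponent at large radius differ by a factor of at most $\eps^{-1/(2(D-1))}$, apart from subpolynomial factors, and we do not know whether either is tight. Our lifting rule also uses the freedom to place centers anywhere, so it does not cover the discrete problem raised in~\cite{Park}.

\appendix
\section{Proof of Lemma~\ref{lem:routing}}\label{app:routing}

\subparagraph{One stage.}
Give the variables and clauses $N$ distinct consecutive bases along a line in direction $e_1$. Every token must then travel a distance between $1$ and $8N$ to an unoccupied point. Move the $i$th token directly, at depth $t_i:=16Ni$. The $j$th relay has weight at least $(2t_j/(8N))^2=16j^2$. For $i\ne j$ we have $j|i-j|\ge i/2$. So the power of this relay at any point with first coordinate $t_i$ is at least
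\[
 16j^2\bigl(16N|i-j|\bigr)^2\ge4t_i^2\ge t_i^2+1.
\]
The stage is clean, with $M=O(N^2)$ and $W=O(N^4)$. This proves~(i).

\subparagraph{Mirror stages.}
For~(ii), choose a coordinate $j$ and disjoint intervals of integers, all with the same even number of elements, at most $2M$. A \emph{mirror stage} moves some tokens to unoccupied points by reflecting their $j$th coordinate about the midpoint of its interval. We use depth $t=\|u-\bar u\|$, so all relays have weight $4$.

Such a stage is clean. A relay determines the pair $\{u,\bar u\}$, which belongs to only one move. Distinct relays differ by an integer vector, so they are at distance at least $1$. Let $b$ be the midpoint of the interval containing $u_j$. Every other midpoint is strictly farther from $u_j$. Hence every relay has power at least $4(u_j-b)^2=t^2$ at $(t;u)$, with equality only for the relay of this move. These powers are integers. The same holds at $(t;\bar u)$.

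\subparagraph{Simulating swaps.}
Let $L:=\lceil4N^{1/(D-2)}/M\rceil$ and $S:=LM$. The box $[1,2S]^{D-2}$ contains $(S/4)^{D-2}\ge N$ bases, and we choose all bases in it. All starting and final positions have odd coordinates. We identify such positions with the grid $\{1,\ldots,S\}^{D-2}$, with index $i$ standing for coordinate $2i-1$.

A \emph{swap step} on this grid fixes a coordinate and disjoint intervals of one even length, at most $M$. It exchanges the contents of any chosen pairs of positions that are mirror images within an interval. Two mirror stages implement it. If $i$ and $\bar i$ are mirror images, the first moves a token from $2i-1$ to the unoccupied coordinate $2\bar i$. The second uses intervals of two elements and moves it to $2\bar i-1$, which is now unoccupied.

\subparagraph{Routing a permutation.}
It remains to realize any permutation of the grid by $O(L\log M)$ swap steps. We use three standard routing arguments.

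First, any permutation of an interval of length $2^a$ takes $2a-1$ swap steps, as in the Bene\v s network~\cite{Ben}. Join two items if their sources are mirror images, and also if their destinations are. This graph is a union of two perfect matchings, so it is bipartite. One step sends the two color classes to the two halves. Recursing in both halves in parallel places each item at its destination or at the mirror image of it. One more step finishes.

Second, divide a line of the grid into $2L$ blocks of length $M/2$. Odd--even transposition sort on blocks~\cite{BS} realizes any permutation of the line in $2L$ rounds. Each round permutes within disjoint pairs of adjacent blocks, and so takes $O(\log M)$ swap steps. The intervals do not depend on the permutation, so all parallel lines can be handled together.

Third, by Hall's theorem, a permutation of a product $X\times Y$ is a composition of three permutations that change only the first, only the second, and only the first coordinate, respectively (see~\cite{ACG}). By induction, $2(D-2)-1$ phases of parallel line permutations suffice for the grid.

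All these choices can be computed in polynomial time. After adding empty stages if necessary, there are $\Theta(L\log M)$ stages. This proves~(ii).\qed

\end{document}
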